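\documentclass[reqno,oneside]{amsart}
\usepackage[textwidth=16.1cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\Su}{\mathcal S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{\|#1\|_*}
\numberwithin{equation}{section}

\title[Density bounds for quasi-static crack growth]{Density bounds for quasi-static crack growth in brittle materials in arbitrary dimension}
\author{Claude}
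\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cracks generated by the Francfort--Marigo model for a scalar displacement in any dimension $d\ge2$. After $M$ steps of the incremental scheme, under arbitrary loads, the crack is Ahlfors regular in the interior with constant $C_\gamma M^\gamma$, for every $\gamma>0$. For every time-continuous evolution, the area of the crack in an interior ball of radius $r$ centered on it lies between $cr^{d-1+\gamma}$ and $Cr^{d-1-\gamma}$. Ahlfors bounds with constant $\lambda$ hold outside a set whose Hausdorff content decays faster than every power of $\lambda$. The proof rests on a maximal inequality for stresses along growing cracks of arbitrary shape.
\end{abstract}
\maketitle

\section{Introduction}

In the theory of {\sc Griffith} \cite{Gr}, a crack is a surface, and it grows when the released elastic energy pays for the new area. {\sc Francfort and Marigo} \cite{FM} turned this principle into an evolution in which the crack path is an unknown. Existence was proved by {\sc Dal Maso and Toader} \cite{DT} for planar cracks with boundedly many components, and by {\sc Francfort and Larsen} \cite{FL} and {\sc Dal Maso, Francfort, and Toader} \cite{DFT} in any dimension without topological restrictions. {\sc Friedrich and Seutter} \cite{FS} obtained such an evolution as the limit of a planar atomistic model with breakable bonds. In \cite{DFT,FL,FS} the crack is merely a rectifiable set of finite measure. Such a set may be dense, and it may pile up in many layers near a point. It is therefore natural to ask whether the model really produces surfaces.

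For a single minimization step the answer is classical. {\sc De Giorgi, Carriero, and Leaci} \cite{DCL} showed that the area of the crack in a ball of radius $r$ centered on it is comparable to $r^{d-1}$. This property, called Ahlfors regularity, is the basis of the static regularity theory, see \cite{AFP,DS} and, for linearized elasticity, \cite{CCI,FLS,La}. Irreversibility removes its proof, because an old crack is free of charge and cannot be erased by a competitor. After $M$ steps, the static arguments give an upper density of order $M$ and a lower density exponentially small in $M$. The closest result for evolutions is due to {\sc Babadjian and Giacomini} \cite{BG}. By a two-dimensional geometric argument they proved a lower bound independent of $M$ for $d=2$, and deduced the existence of evolutions with closed cracks. We are not aware of a published counterpart for $d\ge3$, or of a published upper bound near the natural one for unconstrained cracks.

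We prove both bounds in every dimension, up to a loss smaller than any power. For the incremental scheme the upper and lower densities are $M^{\gamma}$ and $M^{-\gamma}$, up to constants that do not depend on the loads (Theorem~\ref{th:discrete}). For \emph{every} time-continuous evolution, not only for limits of the scheme, the crack has local dimension $d-1$ at each interior point, and it is Ahlfors regular outside a very small set (Theorem~\ref{th:main}). Essential closedness is a by-product. The surface energy may be anisotropic, so the limit evolutions of \cite{FS} are covered. We do not know whether the loss can be removed altogether.

The difficulty is that old cracks may form thin channels which focus the load on any chosen spot, and the spot may change at every step. We show that such focusing has very limited effect: the pointwise maximum of the $M$ elastic energy densities has integral at most $C_\gamma M^\gamma r^{d-1}$ on a ball of radius $r$. This follows from a linear decomposition theorem for Neumann problems on growing cracks (Theorem~\ref{th:dec}), which is the main new tool. At a given energy level, the cracked body splits into small, nearly isolated cells and a well-connected remainder. The remainder has few modes, and along each mode the solutions are orthogonal projections onto increasing spaces. What these modes miss has smaller data, has smaller amplitude, or lives in the cells, and the construction can be repeated.

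Several ingredients are borrowed. We use the Rademacher--Menshov inequality, the exponential weights of {\sc Agmon} \cite{Ag}, and the truncation method of {\sc Maz'ya} \cite{Ma}. The Gaussian argument that turns many low modes into a small cell is modeled on the higher-order Cheeger inequalities of \cite{LOT,LRTV}, and the cells are separated by random thresholds as in {\sc Bartal} \cite{Ba}. The computation \eqref{eq:doob} is an analogue of Doob's maximal inequality. For one fixed network, a related limit on focusing is the localization theorem of {\sc Schild, Rao, and Srivastava} \cite{SRS}, which we do not use.

Section~\ref{sec:model} contains the model and the results, and Section~\ref{sec:prel} collects preliminaries. In Section~\ref{sec:main} we derive the density bounds from the decomposition theorem, whose proof occupies Section~\ref{sec:dec}.

\section{Model and main results}\label{sec:model}

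Let $d\ge2$, let $\Omega\subset\Omega'\subset\R^d$ be bounded Lipschitz sets, and let $\varphi$ be a norm on $\R^d$. We refer to \cite{AFP} for $SBV$ functions, write $S(u)$ for the jump set, and let $SBV^2$ consist of the $u\in SBV$ with $\nabla u\in L^2$ and $\Hd(S(u))<\infty$. Inclusions between cracks hold up to $\Hd$-null sets. For a rectifiable set $K$ we put
\[
\Su(K):=\int_K\varphi(\nu_K)\,{\rm d}\Hd,\qquad \mathcal E(u,K):=\int_{\Omega'}|\nabla u|^2\,{\rm d}x+\Su(K).
\]
Any positive definite quadratic bulk density reduces to this one by a linear change of variables. We denote by $K^*$ the support of the measure $\Hd\llcorner K$.

\subsection*{Quasi-static evolutions}
Let $g\in W^{1,1}(0,T;H^1(\Omega'))$. By $AD(g(t),H)$ we denote the $v\in SBV^2(\Omega')$ with $v=g(t)$ on $\Omega'\setminus\overline\Omega$ and $S(v)\subset H$. A \emph{quasi-static evolution} is a map $t\mapsto(u(t),K(t))$, with $K(t)$ rectifiable and $u(t)\in AD(g(t),K(t))\cap L^\infty(\Omega')$, such that:
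\begin{enumerate}[label=(\alph*)]
\item \emph{Irreversibility}: $K(s)\subset K(t)$ for $s\le t$.
\item \emph{Global stability}: $\mathcal E(u(t),K(t))\le\mathcal E(v,H)$ for all $H\supset K(t)$ and $v\in AD(g(t),H)$. For $t=0$ this holds for all $H$.
\item \emph{Energy balance}: $\mathcal E(u(t),K(t))=\mathcal E(u(0),K(0))+2\int_0^t\int_{\Omega'}\nabla u\cdot\nabla\partial_tg\,{\rm d}x\,{\rm d}s$.
\end{enumerate}
For bounded data such evolutions exist, see \cite{DFT,FL}.

\subsection*{Incremental scheme}
An \emph{incremental sequence} of length $M$ consists of $u_1,\dots,u_M\in SBV^2(\Omega)\cap L^\infty(\Omega)$ and the sets $K_0=\emptyset$, $K_k=K_{k-1}\cup S(u_k)$, where $u_k$ minimizes
\[
v\mapsto\int_\Omega|\nabla v|^2\,{\rm d}x+\Su(S(v)\setminus K_{k-1})
\]
among the $v\in SBV^2(\Omega)$ with $\{v\ne u_k\}\subset\subset\Omega$. Nothing is assumed on the size of the boundary values or on their dependence on $k$.

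\subsection*{Main results}

\begin{theorem}[Incremental scheme]\label{th:discrete}
For each $\gamma>0$ there is $C=C(\gamma,d,\varphi)$ such that, for every incremental sequence of length $M$ and every ball $B_{2r}(x)\subset\Omega$,
\[
\Hd(K_M\cap B_r(x))+\int_{B_r(x)}\max_{k\le M}|\nabla u_k|^2\le CM^\gamma r^{d-1}.
\]
If moreover $x\in K_M^*$, then $\Hd(K_M\cap B_r(x))\ge C^{-1}M^{-\gamma}r^{d-1}$.
\end{theorem}

\begin{theorem}[Quasi-static evolutions]\label{th:main}
Let $(u,K)$ be a quasi-static evolution, let $D\subset\Omega$ be compact, and set $r_0:=\frac1{20}\min\{1,\dist(D,\partial\Omega)\}$. The following holds for every $t\in[0,T]$, with constants independent of $t$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For each $\gamma>0$ there is $C$ such that
\[
C^{-1}r^{d-1+\gamma}\le\Hd(K(t)\cap B_r(x))\le Cr^{d-1-\gamma}\qquad\text{for all }x\in K(t)^*\cap D,\ r\le r_0.
\]
\item For each $p\ge1$ there is $C$ such that for every $\lambda\ge1$ there is a set $\Sigma$ of Hausdorff content $\Hd_\infty(\Sigma)\le C\lambda^{-p}$ with
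\[
\lambda^{-1}r^{d-1}\le\Hd(K(t)\cap B_r(x))\le\lambda r^{d-1}\qquad\text{for all }x\in(K(t)^*\cap D)\setminus\Sigma,\ r\le r_0.
\]
\item $\Hd\big(\Omega\cap K(t)^*\setminus K(t)\big)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) By (iii), the crack coincides in $\Omega$, up to a null set, with the closed set $K(t)^*$, off which $u(t)$ is harmonic. By (i), $K(t)^*\cap D$ has upper Minkowski dimension at most $d-1$.

(ii) The results fall short of full Ahlfors regularity by the factors $M^{\pm\gamma}$ and $r^{\pm\gamma}$, and for $d=2$ the lower bound of \cite{BG} has no such factor. They are interior estimates. The proof uses the maximum principle and does not cover linearized elasticity.
\end{remark}

\section{Preliminaries}\label{sec:prel}

\subsection{Chains and defects}
We treat both settings at once. A function $u\in SBV^2(\Omega)\cap L^\infty(\Omega)$ is \emph{stable} for a crack $K\supset S(u)$ if
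\[
\int_B|\nabla u|^2\le\int_B|\nabla v|^2+\Su(S(v)\setminus K)
\]
for every ball $B\subset\subset\Omega$ and every \emph{competitor}, i.e., every $v\in SBV^2(B)$ with $\{v\ne u\}\subset\subset B$. A \emph{chain} of length $M$ consists of rectifiable sets $\emptyset=K_0\subset K_1\subset\dots\subset K_M$ of finite measure and functions $u_k$ stable for $K_k$. Its \emph{defect} in $B$ is $e(B):=\sum_ke_k(B)$, where
\[
e_k(B):=\sup_v\Big(\int_B|\nabla u_k|^2+\Su\big((K_k\setminus K_{k-1})\cap B\big)-\int_B|\nabla v|^2-\Su(S(v)\setminus K_{k-1})\Big)\ge0
\]
and $v$ ranges over the competitors for $u_k$ in $B$. The defect increases with $B$. An incremental sequence is a chain with zero defect. The scaling $u\mapsto r^{-1/2}u(x+r\,\cdot)$ preserves chains and multiplies the defect by $r^{1-d}$.

\begin{lemma}[Time discretization]\label{lem:time}
Let $(u,K)$ be a quasi-static evolution and let $D'\subset\subset\Omega$ be open. There is $C_0$ such that for all $t$ and $M\ge2$ there are times $0=t_1\le\dots\le t_M=t$ for which the chain $(u(t_k),K(t_k))_k$ satisfies $\sum_ie(B_i)\le C_0M^{-1/2}$ for all disjoint balls $B_i\subset D'$.
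\end{lemma}

\begin{proof}
By (b), $\nabla u(t)$ is orthogonal to the gradients of $H^1_0(\Omega)$. We may therefore multiply $g$ by a cut-off function and assume $g=0$ on $D'$. Choose the times so that $\eta:=\int_{t_{k-1}}^{t_k}\|\nabla\partial_tg\|_2\le C/M$ for all $k\ge2$. The first step has no defect.

Let $k\ge2$ and $\Su_k:=\Su(K(t_k)\setminus K(t_{k-1}))$. For $s\in[t_{k-1},t_k]$ the function $\tilde v=u(s)+g(t_k)-g(s)$ lies in $AD(g(t_k),K(t_k))$. Hence, by (b) and (c),
\[
\|\nabla\tilde v-\nabla u(t_k)\|_2^2=\|\nabla\tilde v\|_2^2-\|\nabla u(t_k)\|_2^2\le\Su_k+C\eta .
\]
Now let $v=u(t_k)$ outside $D'$. We test (b) at time $t_{k-1}$ with $v-g(t_k)+g(t_{k-1})$ and use (c). As $\nabla v=\nabla u(t_k)$ wherever $\nabla g\neq0$, this gives
\[
\|\nabla u(t_k)\|_2^2+\Su_k-\|\nabla v\|_2^2-\Su(S(v)\setminus K(t_{k-1}))\le2\int_{t_{k-1}}^{t_k}\!\!\int(\nabla u(s)-\nabla u(t_k))\cdot\nabla\partial_tg+\eta^2 .
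\]
The right-hand side is at most $CM^{-1}(\Su_k+M^{-1})^{1/2}$. Gluing competitors in the balls $B_i$, we obtain the same bound for $\sum_ie_k(B_i)$. We conclude by the Cauchy--Schwarz inequality, since $\sum_k\Su_k\le C$.
\end{proof}

\subsection{Function spaces and resolvents}\label{ss:spaces}
Let $\Lambda$ be a large number, and let $\Gamma_0\subset\dots\subset\Gamma_M\subset B_4$ be rectifiable sets with
\begin{equation}\label{eq:Lambda}
M\le\Lambda,\qquad\Hd(\Gamma_M)\le\Lambda .
\end{equation}
We set $\ell:=(\log\Lambda)^2$ and $\kappa:=\ell^4$. We write $A\lesssim B$ if $A\le C(\log\Lambda)^CB$, where $C$ depends only on $d$, $\varphi$, and the exponent $\gamma$ under consideration. A quantity is \emph{negligible} if it is at most $C\Lambda^Ce^{-\ell/C}$, which is smaller than every power of $\Lambda^{-1}$.

Let $H_k$ consist of the $v\in L^2(\R^d)$ whose truncations lie in $SBV_{\rm loc}(\R^d)$, with $S(v)\subset\Gamma_k$ and $\nabla v\in L^2$. For $0\le V\in L^1$ put
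\[
E(v,w):=\int\nabla v\cdot\nabla w+\kappa vw,\qquad E_V(v,w):=E(v,w)+\int Vvw,
\]
and $E(v):=E(v,v)$, $E_V(v):=E_V(v,v)$. By the closure theorem in $SBV$ (see \cite[Chapter 4]{AFP} and \cite[Section 2]{DFT}), $(H_k,E)$ is a Hilbert space. The chain rule and the product rule for bounded functions hold in it. For measurable $U\subset B_4$, let $H_k(U)$ be the subspace of functions vanishing a.e.\ off $U$. We also use $\R^N$-valued functions, with Euclidean norms. No constant will depend on $N$.

For $z\in H_k(U)$ we write $L_kz=\mu$ in $U$ if $E(z,v)=\int\mu\cdot v$ for all bounded $v\in H_k(U)$. By $R^V\mu$ we denote the solution in $H_k(U)\cap L^2(V)$ of $L_kz+Vz=\mu$ in $U$, when $k$ and $U$ are clear. Testing with truncations gives the usual comparison principles: $|R^V\mu|\le R^V|\mu|$, the function $R^V|\mu|$ decreases when $V$ increases, and
\begin{equation}\label{eq:comp}
|\mu|\le a(\kappa+V)\ \Rightarrow\ |R^V\mu|\le a,\qquad\int V|R^V\mu|\le\|\mu\|_1,\qquad E_V(R^V\mu)\le\int\frac{|\mu|^2}{\kappa+V}.
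\end{equation}

\begin{lemma}[Rademacher--Menshov]\label{lem:RM}
Let $F_0=0,F_1,\dots,F_M$ be functions, let $\rho_1\ge\dots\ge\rho_M\ge0$ be weights, and suppose that $\int\rho_k|F_k-F_j|^2\le\sigma_k-\sigma_j$ for $j<k$, with $\sigma_0=0$. Then $\int\max_k\rho_k|F_k|^2\le(1+\log_2M)^2\sigma_M$.
\end{lemma}

\begin{proof}
Write $F_k$ as a sum of increments over dyadic intervals $(j,j']\subset(0,k]$ of distinct lengths. Use $\rho_k\le\rho_{j'}$ and the Cauchy--Schwarz inequality. The dyadic intervals of each length contribute at most $\sigma_M$.
\end{proof}

\begin{lemma}[Exponential decay]\label{lem:Ag}
Let $y$ and $\chi$ be bounded $SBV_{\rm loc}$ functions with jumps in $\Gamma_k$ and gradients in $L^2$, with $0\le\chi\le1$. Let $\Theta\ge1$ and $\psi=e^{\Theta\chi}-1$. Suppose that $\psi y\in H_k$, $E_V(y,\psi^2y)=0$, and $4\Theta^2\int|\nabla\chi|^2|\psi y|^2\le E_V(\psi y)$. Then
\[
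\int_{\{\chi=1\}}|\nabla y|^2+(\kappa+V)|y|^2\le Ce^{-\Theta}\int|\nabla\chi|^2|y|^2 .
\]
\end{lemma}

\begin{proof}
We have $E_V(\psi y)=\int|\nabla\psi|^2|y|^2\le2\Theta^2\int|\nabla\chi|^2(|\psi y|^2+|y|^2)$. Absorb the first term and note that $\psi=e^\Theta-1$ on $\{\chi=1\}$.
\end{proof}

\subsection{Consequences of stability}
Let $B_4\subset\subset\Omega$, let $u$ be stable for $K_k$, and let $\Gamma_k=K_k\cap B_4$. Outer variations give
\begin{equation}\label{eq:harm}
\int\nabla u\cdot\nabla v=0\qquad\text{for all }v\in H_k(B_3).
\end{equation}
For $0\le\phi\in H_k(B_3)$ we use the competitors $u\one_{\{\phi\le t\}}$ and integrate in $t$. The coarea formula gives the first of the inequalities
\begin{equation}\label{eq:carl}
\int\phi|\nabla u|^2\le C\int|\nabla\phi|,\qquad\int|v|^2|\nabla u|^2\le C\kappa^{-1/2}E(v)\quad\text{for }v\in H_k(B_3),
\end{equation}
and the second follows with $\phi=|v|^2$. In the same way, $\int_{B_\rho(x)}|\nabla u|^2\le C\rho^{d-1}$ whenever $B_\rho(x)\subset\subset\Omega$.

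\section{Density bounds: Proof of Theorems \ref{th:discrete} and \ref{th:main}}\label{sec:main}

The following linear result is proved in Section~\ref{sec:dec}. It says that solutions with dominated, but otherwise unrelated, data behave almost like the solutions for a single datum, except on a set which is cheap to cut out.

\begin{theorem}[Decomposition]\label{th:dec}
Let $\gamma\in(0,1]$ and assume \eqref{eq:Lambda} with $\Lambda\ge\Lambda_0(\gamma,d)$. Let $U\subset B_4$ be measurable, $V\ge0$ with $\int V\le\Lambda$, and $s\colon U\to[0,1]$. Let $z_k\in H_k(U;\R^N)$ satisfy $|z_k|\le1$ and $|L_kz_k|\le V+s$ in $U$ for $k=1,\dots,M$. Then there are $y_k\in H_k(U;\R^N)$ and $\phi_k\in H_{k-1}(U)$ with $0\le\phi_k\le1$ such that
\begin{gather}
z_k=y_k\ \text{ a.e.\ on }\{\phi_k<1\},\qquad\|\nabla\phi_k\|_1\le\Lambda^{-3},\label{eq:dec1}\\
\int\max_k|\nabla y_k|^2+\sum_k\dist_E\big(y_k,H_{k-1}(U)\big)^2\le\Lambda^\gamma\Big(\int V+\int s^2+\Lambda^{-1}\Big).\label{eq:dec2}
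\end{gather}
\end{theorem}

\subsection{The local estimate}

\begin{proposition}[Stress and area]\label{prop:loc}
Let $\gamma>0$ and $\Lambda\ge2$. Consider a chain with $B_4\subset\subset\Omega$, $M\le\Lambda$, and $\Hd(K_M\cap B_4)\le\Lambda$. Let $s\colon B_3\to[0,1]$ and $c_k\in\R$ satisfy $\min\{|u_k-c_k|,1\}\le s$ on $B_3$ for all $k$. Then, with $X:=\int_{B_3}s^2+\Lambda^{-1}$,
\[
\int_{B_2}\max_k|\nabla u_k|^2\le C_\gamma\Lambda^\gamma X,\qquad\Hd(K_M\cap B_1)\le C_\gamma\Lambda^\gamma X+Ce(B_4).
\]
\end{proposition}

\begin{proof}
We may assume that $c_k=0$, that $\gamma\le1$, and that $\Lambda$ is large. Set $\Gamma_k=K_k\cap B_4$. We apply Theorem~\ref{th:dec} twice, with exponent $\gamma/4$.

\emph{Step 1: The stresses.} Let $h$ be one of the functions $\dist(t,2\Z)$ and $\dist(t+\frac12,2\Z)-\frac12$, and let $\mathcal K$ be its set of kinks. Then $|h(u_k)|\le s$. Let $z_k\in H_k(B_3)$ solve $L_kz_k=h(u_k)$, so that $|z_k|\le1$, and put $y_k^\circ:=h(u_k)-\kappa z_k$. We have
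\[
E(y^\circ_k,v)=\int h'(u_k)\nabla u_k\cdot\nabla v\qquad\text{for }v\in H_k(B_3).
\]
This vanishes if $v$ is bounded and zero on $\{\dist(u_k,\mathcal K)\le\frac18\}$, by \eqref{eq:harm} tested with $h'(u_k)v$.

Let $\chi$ be the product of a Lipschitz function of $u_k$ and a cut-off function in $C_c^\infty(B_3)$, such that $\chi=0$ on that set and $\chi=1$ on $B_2\cap\{\dist(u_k,\mathcal K)\ge\frac14\}$. As $|\nabla\chi|\le C(1+|\nabla u_k|)$, by \eqref{eq:carl} we can apply Lemma~\ref{lem:Ag} with $\Theta=\ell/C$. Thus $\int_{\{\chi=1\}}|\nabla y^\circ_k|^2$ is negligible.

Take $y_k$ and $\phi_k$ from Theorem~\ref{th:dec}. On $\{\chi=1,\,\phi_k<1\}$ we have $|\nabla u_k|\le\kappa|\nabla y_k|+|\nabla y_k^\circ|$, while $\int_{\{\phi_k=1\}}|\nabla u_k|^2\le C\Lambda^{-3}$ by \eqref{eq:carl}. The sets $\{\chi=1\}$ for the two choices of $h$ cover $B_2$. Therefore $f:=\max_k|\nabla u_k|$ satisfies
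\begin{equation}\label{eq:f}
\int_{B_2}f^2\lesssim\Lambda^{\gamma/4}X .
\end{equation}

\emph{Step 2: Approximation with the old crack.} Let $\mathsf b\in C^\infty(\R)$ be even, zero off $(-2,2)$, with $\mathsf b'<0$ on $(0,2)$. The curve $\Phi(t):=(\mathsf b(t-j))_{j\in\Z}$ in $\ell^2(\Z)$ has bounded derivatives of all orders and satisfies $|\Phi(t)-\Phi(t')|\ge C^{-1}\min\{1,|t-t'|\}$. Hence there is a small $c>0$ such that, on the $2c$-neighborhood of the curve, the parameter $G$ of the nearest point is smooth with bounded first and second derivatives. Clearly $G\circ\Phi={\rm id}$. Since the $u_k$ are bounded, only finitely many coordinates will matter.

Let $z_k\in H_k(B_2)$ be such that $y_k^\circ:=\Phi(u_k)-\Phi(0)-z_k$ satisfies $E(y_k^\circ,v)=0$ for all $v\in H_k(B_2)$. The maximum principle gives $|y_k^\circ|+|z_k|\le C$. By Lemma~\ref{lem:Ag}, $\int_{B_{3/2}}|\nabla y_k^\circ|^2+\kappa|y_k^\circ|^2$ is negligible. By \eqref{eq:harm},
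\[
L_kz_k=\kappa(\Phi(u_k)-\Phi(0))-\Phi''(u_k)|\nabla u_k|^2,\qquad\text{so that}\qquad|L_kz_k|\le C\kappa(s+f^2).
\]
We apply Theorem~\ref{th:dec} to $z_k/(C\kappa)$ with $V=f^2\one_{B_2}$ and use \eqref{eq:f}. We obtain $\phi_k$ and $\tilde v_k$ in $H_{k-1}(B_2)$ and $w_k^\circ\in H_k(B_2)$ such that $z_k=\tilde v_k+w_k^\circ$ on $\{\phi_k<1\}$ and $\sum_kE(w_k^\circ)\lesssim\Lambda^{\gamma/2}X$. Let $\eta\in C_c^\infty(B_{3/2})$ equal $1$ on $B_1$, and set $w_k:=\eta(w_k^\circ+y_k^\circ)$ and $Z_k:=\Phi(u_k)-w_k$. Then
\begin{equation}\label{eq:Z}
Z_k=\Phi(0)+\tilde v_k\ \text{ on }B_1\cap\{\phi_k<1\},\qquad\sum_kE(w_k)\lesssim\Lambda^{\gamma/2}X .
\end{equation}

\emph{Step 3: The competitor.} Fix $k$ and drop it from $u$, $w$, $Z$, $\phi$. Define
\[
\varrho:=\max\big\{\phi,\ \min\{c^{-1}\dist(Z,\Phi(\R)),1\}\big\}.
\]
This function vanishes off $B_2$. By \eqref{eq:Z}, in $B_1$ it does not change if $Z$ is replaced by $\Phi(0)+\tilde v_k$. Thus $S(\varrho)\cap B_1\subset K_{k-1}$. Since $\dist(Z,\Phi(\R))\le|w|$, the coarea formula and \eqref{eq:carl} provide $t\in(\frac12,1)$ such that $A:=\{\varrho>t\}$ satisfies
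\[
\Hd(\partial^*A\setminus S(\varrho))\le2\|\nabla\phi\|_1+C\int_{\{|w|>c/2\}}(|\nabla u|+|\nabla w|)\le2\Lambda^{-3}+CE(w).
\]
Let $v:=0$ on $A$ and $v:=G(Z)$ elsewhere. This is a competitor for $u$ in $B_4$, and by \eqref{eq:Z}
\[
S(v)\setminus K_{k-1}\subset\big((K_k\setminus K_{k-1})\setminus B_1\big)\cup\big(\partial^*A\setminus S(\varrho)\big).
\]
To estimate its energy, let $\xi:=(G(Z)-u)\min\{1,(2-2|w|/c)_+\}\in H_k(B_2)$, understood as zero where $|w|\ge c$. We have $|\nabla\xi|\le C(|w||\nabla u|+|\nabla w|)$. Off $A$, either $|w|\le c/2$ and $v=u+\xi$, or $|w|>c/2$ and $|\nabla v|\le C(|w||\nabla u|+|\nabla w|)$. Hence, by \eqref{eq:harm} and \eqref{eq:carl},
\[
\int_{B_4}|\nabla v|^2\le\int_{B_4}|\nabla(u+\xi)|^2+CE(w)\le\int_{B_4}|\nabla u|^2+CE(w).
\]
The definition of the defect now gives $\Su((K_k\setminus K_{k-1})\cap B_1)\le e_k(B_4)+CE(w_k)+C\Lambda^{-3}$. We sum over $k$ and use \eqref{eq:Z}.
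\end{proof}

\subsection{Balls with small crack density}
In this subsection $K$ is a fixed crack, and $\mathcal U$ is a family of functions, each of which is stable for some subset of $K$. We put $\sigma:=1/(2d-2)$ and
\[
\theta(x,\rho):=\frac{\Hd(K\cap B_\rho(x))}{\rho^{d-1}},\qquad Y(x,\rho):=\sup_{u\in\mathcal U}\inf_{c\in\R}\rho^{-d}\int_{B_\rho(x)}\min\Big\{\frac{|u-c|^2}\rho,1\Big\}.
\]

\begin{lemma}[Harmonic approximation]\label{lem:harm}
There is $\theta_0>0$ with the following property. If $B_8\subset\subset\Omega$ and $\theta:=\Hd(K\cap B_8)\le\theta_0$, there is $s_0\colon B_4\to[0,1]$ with $\int s_0^2\le C\theta^{1+\sigma}$ such that every $u\in\mathcal U$ satisfies $\min\{|u-w|,1\}\le s_0$ for some harmonic function $w$ on $B_4$ of oscillation at most $C$.
\end{lemma}

\begin{proof}
For a small $\eps_0$, let $A$ be the set of $x\in B_6$ with $\theta(x,\rho)>\eps_0$ for some $\rho\le1$. Vitali's lemma gives $|A|\le C\theta^{d/(d-1)}$.

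Let $B=B_\rho(x)\subset B_7$ with $\theta(x,\rho)\le\eps_0$, and let $m$ be a median of $u$ on $B$. The $BV$ Poincar\'e inequality for $\min\{(u-m)_\pm,t\}$ gives
\[
|B\cap\{|u-m|>t\}|\le C(\rho^{1/2}t^{-1}+\eps_0)\rho^d .
\]
So the medians on $B$ and on any sub-ball of radius at least $\rho/7$ differ by at most $C\rho^{1/2}$. Summing over dyadic radii, we get $|u-c|\le C_1$ a.e.\ on $B_6\setminus A$, where $c$ is a median on $B_7$.

Let $\tilde u$ be the truncation of $u-c$ at $\pm C_1$. In $B_6$ we have $D\tilde u=\nabla u+F$ with $|F|\le|\nabla u|\one_A+2C_1\Hd\llcorner K$, and $\operatorname{div}\nabla u=0$. Subtracting from $\tilde u$ the Newtonian potential of $\operatorname{div}(F\llcorner B_6)$, we obtain a harmonic function $\tilde w$, bounded by $C$ on $B_4$, with $|\tilde u-\tilde w|\le CI_1(|F|\llcorner B_6)$. Here $I_1$ is the Riesz potential. For $x\in B_4$, the energy bound in balls yields
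\[
I_1(|\nabla u|\one_A)(x)\le C\sum_{\rho\le16\text{ dyadic}}\rho^{1-d}\rho^{(d-1)/2}|A\cap B_\rho(x)|^{1/2}\le C(\mathcal M\one_A(x))^{1/2},
\]
where $\mathcal M$ is the maximal operator. We take $w=c+\tilde w$ and
\[
s_0:=\min\big\{1,\ CI_1(\Hd\llcorner(K\cap B_8))+C(\mathcal M\one_A)^{1/2}\big\},
\]
which equals $1$ a.e.\ on $A$. The weak type estimates for $I_1$ and $\mathcal M$ give $\int s_0^2\le C\theta^{d/(d-1)}\log(1/\theta)$.
\end{proof}

In the situation of the lemma put $X_0:=Y(0,8)+\theta^{1+\sigma}$. Since $w$ has bounded oscillation, there is a constant $c$ with $\int_{B_4}|w-c|^2\le CX_0$, and then $|w-c|+|\nabla w|\le CX_0^{1/2}$ on $B_3$. We compare $u$ with $w(0)$ on small balls, and we use Proposition~\ref{prop:loc} with $s=\min\{1,s_0+CX_0^{1/2}\}$. After scaling, this gives the following estimates whenever $B_\rho(x)\subset\subset\Omega$ and $\theta(x,\rho)$ is small enough. First,
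\begin{equation}\label{eq:Y}
Y(x,\tau\rho)\le C_2\tau Y(x,\rho)+C_\tau\theta(x,\rho)^{1+\sigma}\qquad\text{for }\tau\le\tfrac18 .
\end{equation}
Second, for each chain of length at most $\Lambda$ with $K_M=K$ and $u_k\in\mathcal U$,
\begin{equation}\label{eq:theta}
\theta(x,\rho/8)\le C_\gamma\Lambda^\gamma\big(Y(x,\rho)+\theta(x,\rho)^{1+\sigma}+\Lambda^{-1}\big)+C\rho^{1-d}e(B_\rho(x)).
\end{equation}

\begin{lemma}[Decay]\label{lem:decay}
For each $a\in(0,\frac18]$ there is $\eps>0$ with the following property. Let $B_r(x)\subset\subset\Omega$ and $L\ge1$. Suppose that for all $\rho\le r$ and $\vartheta\in(0,1)$ there is a chain with $K_M=K$, $u_k\in\mathcal U$, and
\begin{equation}\label{eq:disc}
M\le\Big(\frac{Lr}{\rho\vartheta}\Big)^{2d},\qquad e(B_\rho(x))\le\vartheta\rho^{d-1}.
\end{equation}
If $\theta(x,r)\le\eps L^{-8da}$, then $\theta(x,\rho)\le C(\rho/r)^a$ for all $\rho\le r$.
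\end{lemma}

\begin{proof}
Fix $\tau\le\frac18$ with $C_2\tau\le\tau^{1/2}$. Let $\rho_j=\tau^jr$ and $\vartheta_j=\eps_1L^{-a}\tau^{ja}$, with $\eps_1$ small. We show by induction that $\theta(x,\rho_j)\le\vartheta_j$.

Let $j_0$ be the least integer with $\tau^{j_0/4}\le\vartheta_0^2$. For $j\le j_0$ we have $\theta(x,\rho_j)\le C\vartheta_0^{-8(d-1)}\theta(x,r)$ and $\vartheta_j\ge\vartheta_0^2/C$. So the claim holds for these $j$ if $\eps$ is small in terms of $\eps_1$.

Suppose that it holds up to some $j\ge j_0$. Iterating \eqref{eq:Y}, we get
\[
Y(x,\rho_j)\le C\tau^{j/2}+C\vartheta_j^{1+\sigma}\le C\vartheta_j^{1+\sigma}.
\]
The chain for $\rho=\rho_j$ and $\vartheta=\vartheta_j^2$ has length at most $\Lambda:=\vartheta_j^{-2d(2+1/a)}$. Choose $\gamma$, depending only on $a$ and $d$, such that $\Lambda^\gamma=\vartheta_j^{-\sigma/2}$. Then \eqref{eq:theta} gives $\theta(x,\rho_{j+1})\le C\vartheta_j^{1+\sigma/2}$, which is at most $\vartheta_{j+1}$ for small $\eps_1$.
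\end{proof}

\subsection{Proof of the main results}
We first record two general bounds. Consider a chain with $K_M=K$ and a ball $B_{8r}(x)\subset\subset\Omega$. Setting $u_k$ to zero on $B_{5r}(x)$ shows that $\theta(x,4r)\le CM+Cr^{1-d}e(B_{8r}(x))$. We apply Proposition~\ref{prop:loc} with $s=1$ and with $\Lambda$ a multiple of this bound. For $\gamma\le1$ we get
\begin{equation}\label{eq:upper}
\theta(x,r)+r^{1-d}\int_{B_r(x)}\max_k|\nabla u_k|^2\le C_\gamma M^\gamma+C_\gamma r^{1-d}e(B_{8r}(x)).
\end{equation}

Next, suppose that \eqref{eq:disc} can be achieved, with the same $L$, for all the balls $B_{r/2}(x')$ with $x'\in B_{r/2}(x)$. If $2^{d-1}\theta(x,r)\le\eps L^{-8da}$, Lemma~\ref{lem:decay} shows that $K$ has density zero at every such $x'$. As $K$ has density one at $\Hd$-almost all of its points, this forces $x\notin K^*$. Thus
\begin{equation}\label{eq:lower}
x\in K^*\quad\Rightarrow\quad\theta(x,r)\ge c_aL^{-8da}\qquad\text{for every }a\in(0,\tfrac18].
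\end{equation}

\begin{proof}[Proof of Theorem \ref{th:discrete}]
The defect vanishes. The upper bound follows from \eqref{eq:upper} by covering $B_r(x)$ with balls of radius $r/10$. The lower bound is \eqref{eq:lower} with $\mathcal U=\{u_1,\dots,u_M\}$ and $L=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $K=K(t)$ and $\mathcal U=\{u(s)\colon s\le t\}$. We use the chains of Lemma~\ref{lem:time}, with $D'$ the $10r_0$-neighborhood of $D$.

\emph{Step 1: Proof of} (i). A chain with $M$ of order $r^{-2(d-1)}$ has defect at most $Cr^{d-1}$, so \eqref{eq:upper} gives the upper bound. Taking $M$ of order $(\vartheta\rho^{d-1})^{-2}$, we obtain \eqref{eq:disc} with $L=C/r$. Then \eqref{eq:lower} gives the lower bound.

\emph{Step 2: Proof of} (ii). We may assume that $\lambda$ is large, for otherwise $\Sigma=D$ will do. Let $e^n$ be the defect of the chain of length $4^n$. Let $\Sigma_n$ be the set of $x\in D$ with $e^n(B_\rho(x))>2^{-n/2}\rho^{d-1}$ for some $\rho\le8r_0$. By Vitali's lemma and Lemma~\ref{lem:time}, $\Hd_\infty(\Sigma_n)\le C2^{-n/2}$. Choose $n_0$ with $\lambda^p\le2^{n_0/2}<2\lambda^p$, and set $\Sigma:=\bigcup_{n\ge n_0}\Sigma_n$.

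Let $x\in(K^*\cap D)\setminus\Sigma$ and $r\le r_0$. By \eqref{eq:upper} with $M=4^{n_0}$ and $\gamma=1/(8p)$, we have $\theta(x,r)\le C\lambda^{1/2}\le\lambda$. Moreover, \eqref{eq:disc} holds at $x$ with $L=4\lambda^p$, by taking the least $n\ge n_0$ with $2^{-n/2}\le\vartheta$. If $\theta(x,r)<\lambda^{-1}$, Lemma~\ref{lem:decay} with $a=1/(16dp)$ gives $\theta(x,\rho)\le C(\rho/r)^a$ for all $\rho\le r$. This contradicts (i) with $\gamma=a/2$.

\emph{Step 3: Proof of} (iii). By (ii), $K$ has positive lower density at $\Hd$-a.e.\ point of $K^*\cap D$. It has density zero at $\Hd$-a.e.\ point outside $K$, see \cite[Section 2.9]{AFP}. As $D$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of the decomposition theorem}\label{sec:dec}

We work in the setting of Subsection~\ref{ss:spaces}, with $\Lambda$ large, and fix
\[
\beta:=\frac\gamma{10},\quad J:=\Big\lceil\frac{50d}\beta\Big\rceil,\quad\alpha:=\frac\gamma{50J},\quad I:=\Big\lceil\frac{10}\alpha\Big\rceil,\qquad Q:=\Lambda^\beta,\quad\delta:=\Lambda^{-\alpha}.
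\]
In particular, $\delta^{-5}\le Q$, $\delta^{-5J}=\Lambda^{\gamma/10}$, $Q^{J/d}\ge\Lambda^{50}$, and $\Lambda^{-6}\le\delta^{I/2}\le\Lambda^{-5}$.

\subsection*{Packets}
The proof is an iteration in the following class.

\begin{definition}
A \emph{packet} consists of measurable domains $\emptyset=U_0\subset U_1\subset\dots\subset U_M\subset B_4$, an \emph{amplitude} $a>0$, a function $0\le V\in L^1$ vanishing off $U_M$, and functions $z_k\in H_k(U_k;\R^N)$ with
\[
|z_k|\le a,\qquad L_kz_k=\mu_k\ \text{ in }U_k,\qquad|\mu_k|\le aV\one_{U_k}.
\]
Its \emph{mass} is $\mm:=a^2\int V$, its \emph{flux} is $\bb:=\sum_k\|\mu_k\|_1$, and its \emph{volume} is $|U_M|$. A \emph{family} is a finite set of packets whose final domains are pairwise disjoint.
\end{definition}

Testing with $z_k$ gives
\begin{equation}\label{eq:energy}
E(z_k)\le\mm,\qquad\sum_kE(z_k)\le\min\{M\mm,\ a\bb\}.
\end{equation}
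For $y_k\in H_k(U_k;\R^N)$ we use the seminorm
\[
\tn y^2:=\int\max_k|\nabla y_k|^2+\sum_k\dist_E\big(y_k,H_{k-1}(U_{k-1})\big)^2\ \le\ 2\sum_kE(y_k).
\]
It can only decrease when the domains are enlarged, and its square is subadditive over disjoint domains.

\subsection*{Some auxiliary lemmas}
The first lemma is the inductive step. Each new packet improves one of three quantities.

\begin{lemma}[One step]\label{lem:step}
Every packet $z$ can be written as $z=y+z^{\rm m}+z^{\rm a}+\sum_{\mathcal F}\sum_{z'\in\mathcal F}z'$, where $\tn y^2\lesssim Q^3\mm$. The other terms are packets with domains contained in the $U_k$ and amplitude at most $Ca$, and they satisfy the following.
\begin{itemize}
\item[{\rm(M)}] $z^{\rm m}$ has mass $\lesssim\delta^{1/2}\mm$ and flux $\lesssim\bb$.
\item[{\rm(A)}] $z^{\rm a}$ has amplitude at most $C\delta a$, mass $\lesssim\mm$, and flux $\lesssim\delta^{-1/2}\bb$.
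\item[{\rm(V)}] There are $\lesssim1$ families $\mathcal F$. Their packets have volume at most $|U_M|/Q$, total mass $\lesssim\delta^{-4}\mm$, and total flux $\lesssim\delta^{-5}\bb$.
\end{itemize}
\end{lemma}

Its proof relies on the splitting of a set into small cells and a remainder with few modes.

\begin{lemma}[Covering]\label{lem:cover}
Let $A\subset B_4$ have positive measure, let $\nn>0$, and put $\lambda:=\nn|A|^{-1}\one_A$. There are at most $32Q+M$ functions $\phi_j\in H_{k_j}$, with $0\le\phi_j\le1$ and \emph{birth times} $k_1\le k_2\le\dots$, such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\sum_jE(\phi_j)\le\delta^{-2}\nn$;
\item $|A\cap\{\phi_j>0\}\cap\bigcap_{l<j}\{\phi_l<1\}|\le|A|/Q$ for all $j$.
\end{enumerate}
Put $G_k:=A\cap\bigcap_{k_j\le k}\{\phi_j<1\}$. There is a partition of $\{1,\dots,M\}$ into at most $2Q+1$ intervals with the following properties, where $\bar k$ is the last index of the interval containing $k$ and $\nu_k:=\lambda\one_{G_{\bar k}}$:
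\begin{enumerate}[label={\rm(\roman*)},start=3]
\item $\int_{G_k}\lambda v^2\le CE_{\nu_k}(v)$ for all $v\in H_k$;
\item for each interval there is a subspace $F\subset L^2(\nu_k)$ with $\dim F\le32Q$ such that $\dist_{L^2(\nu_k)}(v,F)^2\le\delta E(v)$ for all $v\in H_{\bar k}$.
\end{enumerate}
\end{lemma}

We prove the theorem first and the two lemmas afterwards.

\subsection*{Proof of the decomposition result}

\begin{proof}[Proof of Theorem \ref{th:dec}]
\emph{Step 1: Reduction to packets.} Write $L_kz_k=\mu_k'+\mu_k''$ with $|\mu_k'|\le V$ and $|\mu_k''|\le s$. Split $\mu_k''$ according to the sets $S_j=\{2^{-j-1}<s\le2^{-j}\}$ for $0\le j\le2\log_2\Lambda$. By \eqref{eq:comp}, the functions $R^0(\mu''_k\one_{S_j})$ form a packet with $U_k=U$, amplitude $2^{-j}$, and mass at most $4\int s^2$. The rest of $\mu_k''$ produces energy at most $C\Lambda^{-4}$ for each $k$. Finally, $z_k-R^0\mu_k''$ is a packet of amplitude $2$ and mass at most $4\int V$. So we have $\lesssim1$ packets with $a\le2$, $\mm\le C\Lambda$, and $\bb\le C\Lambda^2$. It suffices to treat one of them, since we may add the resulting $y$ and take the maximum of the resulting $\phi_k$.

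\emph{Step 2: Iteration.} Applied to all packets of a family, Lemma~\ref{lem:step} produces $\lesssim1$ new families. We apply it repeatedly. A family reached by $l$ steps of type (M), $i$ of type (A), and $j$ of type (V) is not processed further once $l=I$, $i=I$, or $j=J$. The depth is at most $2I+J$, so there are $\lesssim1$ families in all. Each has
\[
\text{total mass}\lesssim\delta^{l/2}\Lambda^{\gamma/10}\mm,\qquad\text{amplitudes}\le C\delta^i,\qquad\text{total flux}\lesssim\delta^{-i/2}\Lambda^{\gamma/10}\bb .
\]
The terms $y$ produced along the way sum to a sequence with $\tn\cdot^2\lesssim Q^3\Lambda^{\gamma/10}\mm\le\Lambda^{\gamma/2}\mm$. If $l=I$ or $i=I$, then \eqref{eq:energy} shows that the sum of the family has $\tn\cdot^2\le\Lambda^{-2}$.

\emph{Step 3: Families with $j=J$.} Such a family has total mass $\mm'\lesssim\Lambda^{\gamma/10}\mm$ and total flux $\bb'\le\Lambda^9$, and its packets have volume at most $CQ^{-J}$. We now let $z_k$ denote the sum of its packets. Since the domains are disjoint, the following computations can be done packet by packet.

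Let $\hat z_k:=z_k/|z_k|$, $z_k^*:=\max_{l\le k}|z_l|$, $z_0^*:=0$, $q_k:=z_k^*-z_{k-1}^*$, and $t:=\Lambda^{-12}$. We decompose $z_k=v_k+v_k'+r_k$ with
\[
v_k:=\hat z_kq_k,\qquad v_k':=\hat z_k\min\{|z_k|,z_{k-1}^*,t\},\qquad r_k:=\hat z_k\big(\min\{|z_k|,z_{k-1}^*\}-t\big)_+ .
\]
All three are Lipschitz functions of $(z_k,z^*_{k-1})$. On $\{q_k>0\}$ we have $z_k^*=|z_k|\ge q_k$. Therefore, for each packet,
\begin{equation}\label{eq:doob}
E(z_k^*)-E(z_{k-1}^*)+E(v_k)=2E(|z_k|,q_k)+\int q_k^2|\nabla\hat z_k|^2\le2E(z_k,v_k)\le2a\int Vq_k .
\end{equation}
As $\sum_kq_k\le a$, summation gives $\sum_kE(v_k)\le2\mm'$. Testing the equation with $\hat z_k\min\{|z_k|,t\}$ gives
\[
\int_{\{|z_k|<t\}}\big|\nabla|z_k|\big|^2+\int|z_k|\min\{|z_k|,t\}\big(|\nabla\hat z_k|^2+\kappa\big)\le t\|\mu_k\|_1 .
\]
Hence $E(v_k')\le2t\bb'$, and $\sum_kE(v'_k)\le2\Lambda^{-2}$. We add $v+v'$ to $y$.

The remaining term $r_k$ vanishes unless $\phi_k:=\min\{1,(2z^*_{k-1}/t-1)_+\}$ equals $1$, and $\phi_k\in H_{k-1}(U)$. To estimate $\phi_k$, we apply H\"older's inequality and the $BV$ Sobolev inequality to the modulus of each packet. At $\Hd$-a.e.\ point of $\Gamma_M$, at most one packet has a nonzero trace on each side. Thus
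\[
\|z_l\|_1\le CQ^{-J/d}\big(\|\nabla z_l\|_1+\Hd(\Gamma_M)\big)\le C\Lambda^{-48}.
\]
It follows that $|\{|z_l|>t/2\}|\le C\Lambda^{-36}$. As $\|\nabla z_l\|_2\le\Lambda$, we obtain
\[
\|\nabla\phi_k\|_1\le\frac2t\sum_{l<k}\|\nabla z_l\|_2\,|\{|z_l|>t/2\}|^{1/2}\le C\Lambda^{-4}.
\]
Taking the maximum of these functions over all families with $j=J$, we arrive at \eqref{eq:dec1} and \eqref{eq:dec2}.
\end{proof}

\subsection*{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
We write $\lambda(\cdot)$ also for the measure with density $\lambda$.

\emph{Step 1: Selection.} Given $G\subset A$, call $\phi\in H_k$ with $0\le\phi\le1$ \emph{admissible} if $c(\phi):=\lambda(G\cap\{\phi=1\})>0$ and
\[
\lambda(G\cap\{\phi>0\})\le\min\{8c(\phi),\nn/Q\},\qquad E(\phi)\le\delta^{-2}c(\phi).
\]
Increasing limits preserve admissibility, so there is a maximal admissible function whenever there is one at all. Start with $G=A$. For $k=1,\dots,M$ in turn, and for as long as possible, select a maximal admissible $\phi\in H_k$ and remove $\{\phi=1\}$ from $G$.

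Two consecutive selections at the same $k$ cannot both have $c<\nn/(16Q)$. Otherwise their maximum would be admissible for the first set $G$ and strictly larger than the first function. As the numbers $c$ sum to at most $\nn$, there are at most $32Q+M$ selections. Properties (i) and (ii) follow.

\emph{Step 2: A Faber--Krahn inequality.} We claim that
\begin{equation}\label{eq:FK}
\int_{G_k}\lambda v^2\le C\delta^2E(v)\qquad\text{for }v\in H_k\text{ with }\lambda(G_k\cap\{v\ne0\})\le\nn/Q .
\end{equation}
Put $a_i:=\lambda(G_k\cap\{|v|\ge2^i\})$ and $\psi_i:=\min\{1,(2^{1-i}|v|-1)_+\}$ for $i\in\Z$. Since $\psi_i$ is not admissible for $G_k$, we have $a_i\le a_{i-1}/8+\delta^2E(\psi_i)$. Multiply by $4^i$, sum, and use $\sum_i4^iE(\psi_i)\le CE(v)$.

\emph{Step 3: Proof of} (iii). Choose the intervals successively, each as long as possible subject to $\lambda(G_k\setminus G_{\bar k})\le\nn/(2Q)$ for all its indices. There are at most $2Q+1$ of them. For $v\in H_k$ let $t^2:=(2Q/\nn)\int\nu_kv^2$. By Chebyshev's inequality, \eqref{eq:FK} applies to $(|v|-t)_+$. Hence
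\[
\int_{G_k\setminus G_{\bar k}}\lambda v^2\le t^2\nn/Q+C\delta^2E(v),
\]
and (iii) follows.

\emph{Step 4: Proof of} (iv). Write $\nu=\nu_k$, and let $\mathcal J\colon H_{\bar k}\to L^2(\nu)$ be the restriction map. Let $F$ be the spectral subspace of $\mathcal J\mathcal J^*$ for $(\delta,\infty)$. Then $\dist(\mathcal Jv,F)^2\le\delta E(v)$. If $\dim F\ge n$, there are $f_1,\dots,f_n\in H_{\bar k}$, orthonormal in $L^2(\nu)$, with $E(f_i)\le1/\delta$. We show that $n\le32Q$.

Let $\Psi=(f_1,\dots,f_n)$ and $\hat\Psi=\Psi/|\Psi|$. Let $\mathsf g$ be a standard Gaussian vector in $\R^n$, and put
\[
\xi_x:=\mathsf g\cdot\hat\Psi(x),\qquad\tau^2:=10\log Q,\qquad v:=(\mathsf g\cdot\Psi-\tau|\Psi|)_+ .
\]
For a standard normal variable $\xi$, let $p:=\mathbb P(\xi>\tau)$ and $q:=\mathbb E(\xi-\tau)_+^2$. Then $q\le p\le C\tau^2q$ and $q\ge\tau^{-3}e^{-\tau^2/2}/C$. Splitting $\mathsf g$ along $\hat\Psi(x)$ and its orthogonal complement, we find
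\[
\mathbb E\int\nu v^2=qn,\qquad\mathbb E\,E(v)\le p\sum_iE(f_i)\le pn/\delta .
\]
By \eqref{eq:FK}, whatever the size of the support of $v$,
\[
\int\nu v^2\le C\delta^2E(v)+\frac Q\nn\,\nu(\{v\neq0\})\int\nu v^2 .
\]
Taking expectations, we get
\begin{equation}\label{eq:gauss}
qn\le C\delta\tau^2qn+Q\sup_x\int\mathbb E\big[\one_{\{\xi_x>\tau\}}(\xi_y-\tau)_+^2\big]\,|\Psi(y)|^2\nu(y)\,{\rm d}y ,
\end{equation}
where the supremum is over $x$ with $\Psi(x)\ne0$.

By orthonormality, $\int(\hat\Psi(x)\cdot\Psi(y))^2\nu(y)\,{\rm d}y=1$. So the points $y$ with $|\hat\Psi(x)\cdot\hat\Psi(y)|>\frac14$ contribute at most $16q$ to the integral in \eqref{eq:gauss}. For the other $y$, the variable $\xi_x+\xi_y$ has variance at most $\frac52$, and the expectation is at most
\[
\mathbb E(\xi_x+\xi_y-2\tau)_+^2\le Ce^{-4\tau^2/5}\le Q^{-2}q .
\]
Thus $n\le C\delta\tau^2n+16Q+n/Q$. For large $\Lambda$ this gives $n\le32Q$.
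\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
We may assume $\int V>0$. Unless stated otherwise, resolvents are taken in $H_k(U_k)$. An error whose energy is at most a negligible multiple of $\mm$ can be added to $y$, even after summation over polynomially many indices.

\emph{Step 1: Cells and absorption.} Let $\nn:=\delta^{-2}(\log\Lambda)^3\int V$ and $i_0:=\lceil\log_2Q\rceil$. We perform rounds $i=1,\dots,i_0$, starting from $A_1:=U_M$ and stopping early if some $A_i$ is null. In round $i$, Lemma~\ref{lem:cover} for $A_i$ gives $\lambda^i$, $\phi_j^i$, $G_k^i$, and $\nu_k^i$. Note that $\nu_k^i$ decreases in $k$.

Let $W_k^i:=R^{V+\nu_k^i}V\in[0,1]$ and $W^i_0:=0$. For $j<k$, the equations for $W_j^i$ and $W_k^i$ give
\begin{equation}\label{eq:mart}
E_{V+\nu_k^i}(W_k^i-W_j^i)\le\int VW_k^i-\int VW_j^i .
\end{equation}
By Lemma~\ref{lem:cover}(iii) and Lemma~\ref{lem:RM}, $\int\max_k\lambda^i\one_{G^i_k}(W^i_k)^2\le C(\log\Lambda)^2\int V$. By the choice of $\nn$, the set
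\[
A_{i+1}:=\bigcup_k\big(G_k^i\cap\{W_k^i>\delta\}\big)
\]
therefore satisfies $|A_{i+1}|\le|A_i|/2$. In particular, $|A_{i_0+1}|\le|U_M|/Q$.

Now put
\[
\nu_k:=\sum_i\nu_k^i,\qquad W_k:=R^{V+\nu_k}V,\qquad\overline W_k:=\max_{l\le k}W_l,\qquad h:=\max_k|\nabla W_k| .
\]
Estimate \eqref{eq:mart} also holds for $W_k$, so $\int h^2\lesssim\int V$ by Lemma~\ref{lem:RM}. Since $W_k\le W_k^i$ and the sets $G^i_k$ decrease in $k$, induction on $i$ shows that
\begin{equation}\label{eq:zone}
\overline W_k(x)>\delta\ \text{ and }\ \phi_j^{i'}(x)<1\text{ for all }i'<i\text{ and all }\phi^{i'}_j\text{ born by time }k\quad\Rightarrow\quad x\in A_i .
\end{equation}
Finally, with $\zeta:=1/(40\log\Lambda)$, define on $U_M$
\[
\omega^2:=\delta^{-2}h^2+\zeta^{-2}\sum_{i,j}|\nabla\phi_j^i|^2,\qquad\widehat V:=V+\nu_1+\ell^2\omega^2 .
\]
Then $\int\nu_1\lesssim\delta^{-2}\int V$ and $\int\widehat V\lesssim\delta^{-4}\int V$.

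\emph{Step 2: The packet $z^{\rm m}$.} Let $V^\flat:=\delta^{1/2}(V+\delta^4\widehat V)$ and $z_k^{\rm m}:=R^{V^\flat}(V^\flat z_k)$. Then $|z_k^{\rm m}|\le a$ and $z_k^0:=z_k-z_k^{\rm m}=R^{V^\flat}\mu_k$, so that $L_kz_k^{\rm m}=V^\flat z_k^0$. By \eqref{eq:comp}, $z^{\rm m}$ is a packet satisfying (M).

Put $V_n:=V+V^\flat+n\nu_k$ for integers $n\ge0$, and let $\mu_k':=\mu_k+Vz_k^0$ and $Y_k:=R^{V^\flat}|\mu_k|$. Then $z_k^0=R^{V_0}\mu'_k$, $|z_k^0|\le Y_k$, and $\int V^\flat Y_k\le\|\mu_k\|_1$. Since $R^{V_0}(|\mu_k|+VY_k)=Y_k$, we obtain
\begin{equation}\label{eq:mu}
|\mu_k'|\le3aV,\qquad\|\mu_k'\|_1\le2\delta^{-1/2}\|\mu_k\|_1,\qquad R^{V_0}|\mu_k'|\le Y_k,\qquad\int\widehat VY_k\le\delta^{-5}\|\mu_k\|_1 .
\end{equation}

\emph{Step 3: Removal of the low modes.} Let $p:=\lceil1/\alpha\rceil$ and $z_k^n:=R^{V_n}\mu_k'$ for $n=0,\dots,p$. Then $E_{V_n}(z_k^n)\le9\mm$. We claim that
\begin{equation}\label{eq:rich}
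\Big\|\sum_{n=0}^p(-1)^n\binom pnz^n\Big\|_*^2\lesssim Q^3\mm .
\end{equation}
The common refinement of the partitions from all rounds has $\lesssim Q$ intervals. Fix one of them; on it, all $\nu_k^i$ are constant in $k$. Let $\mathcal Jv:=(v,\dots,v)\in\bigoplus_iL^2(\nu_k^i)$. Let $P$ be the orthogonal projection onto the direct sum of the spaces $F$, and let $(f_m)$ be an orthonormal basis of its range, which has $\lesssim Q$ elements. For $k$ in the interval and $v\in H_k$,
\[
\|(1-P)\mathcal Jv\|^2\le i_0\delta E(v),\qquad\|\mathcal Jv\|^2=\int\nu_kv^2\le\delta^{-5}E_{V_0}(v).
\]
On $H_k(U_k)\cap L^2(V_0)$ we consider the form
\[
\mathcal B_n(v,w):=E_{V_0}(v,w)+n\langle(1-P)\mathcal Jv,(1-P)\mathcal Jw\rangle ,
\]
whose expression does not depend on $k$. Let $\tilde z_k^n$ and $w_k^{n,m}$ represent the functionals $\int\mu_k'v$ and $\langle f_m,\mathcal Jv\rangle$ with respect to $\mathcal B_n$. Then
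\[
z_k^n=\tilde z_k^n-n\sum_m\langle\mathcal Jz_k^n,f_m\rangle\,w_k^{n,m}.
\]

For $n\ge1$ the coefficients satisfy $\sum_m|\langle\mathcal Jz_k^n,f_m\rangle|^2\le9\mm$. For fixed $n$ and $m$, the $w_k^{n,m}$ represent one functional on increasing spaces. So they have $\mathcal B_n$-orthogonal increments in $k$, and $\mathcal B_n(w_k^{n,m},w_k^{n,m})\le\delta^{-5}$. We apply Lemma~\ref{lem:RM} to their gradients. For the distance term in $\tn\cdot$, we replace $w_k^{n,m}$ by $w^{n,m}_{k-1}$ (by $0$ at the first index of the interval) and keep the coefficients. By the Cauchy--Schwarz inequality, the sums over $m$ contribute $\lesssim Q\delta^{-5}\mm$ on each interval, hence $\lesssim Q^3\mm$ in total.

Next, $\tilde z^n_k=(1+n\mathcal T)^{-1}z_k^0$, where $\mathcal T$ is the nonnegative operator representing $\mathcal B_1-\mathcal B_0$ with respect to $E_{V_0}$. Its norm is at most $i_0\delta$. Therefore
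\[
\sum_{n=0}^p(-1)^n\binom pn\tilde z_k^n=p!\,\mathcal T^p\prod_{n=1}^p(1+n\mathcal T)^{-1}z_k^0
\]
has energy $\lesssim\delta^{2p}\mm\le\Lambda^{-2}\mm$. This proves \eqref{eq:rich}.

It remains to decompose $z^n$ for each $n\in\{1,\dots,p\}$. We fix $n$, and we drop the index $k$ from functions where no confusion can arise.

\emph{Step 4: The packet $z^{\rm a}$.} Let $V^\dagger:=\ell^2\delta^{-2}h^2\one_{\{\overline W\le3\delta\}}$ and
\[
z^\sharp:=R^{V_n+V^\dagger}\big(\mu'\one_{\{\overline W>3\delta\}}\big).
\]
By comparison, $|z^n|\le3aW$ and $|z^\sharp|\le\min\{3aW,Y\}$. The difference $z^\dagger:=z^n-z^\sharp$ solves
\[
L_kz^\dagger+V_nz^\dagger=\mu'\one_{\{\overline W\le3\delta\}}+V^\dagger z^\sharp .
\]
The right-hand side vanishes off $\{\overline W\le3\delta\}$, and on this set $|z^\dagger|\le18a\delta$. Testing with $(\xi\cdot z^\dagger-18a\delta)_+\,\xi$ for unit vectors $\xi$, we find $|z^\dagger|\le18a\delta$ everywhere. Consequently,
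\[
|L_kz^\dagger|\le Ca\delta\big(\delta^{-1}V+\ell^2\delta^{-2}h^2+V^\flat+\nu_1\big),
\]
and the bracket has integral $\lesssim\delta^{-2}\int V$. Moreover, $\|L_kz^\dagger\|_1\le4\|\mu'\|_1$ by \eqref{eq:comp}. In view of \eqref{eq:mu}, the linear combination over $n$ of the functions $z^\dagger$, with the coefficients from \eqref{eq:rich}, is a packet satisfying (A).

\emph{Step 5: Moving the source into the cells.} Lemma~\ref{lem:Ag}, with $\chi=\min\{1,(3-\overline W/\delta)_+\}$ and $\Theta=\ell/8$, shows that $\int_{\{\overline W\le2\delta\}}V_n|z^\sharp|^2$ is a negligible multiple of $\mm$. Let $V^*:=V_n+\ell^2\omega^2\le C\widehat V$. Then
\[
z^\sharp=R^{V^*}\mu^*,\qquad\mu^*:=\mu'\one_{\{\overline W>3\delta\}}+(\ell^2\omega^2-V^\dagger)z^\sharp .
\]
We have $|\mu^*|\le3aV^*$, and $\|\mu^*\|_1\le C\delta^{-5}\|\mu\|_1$ by \eqref{eq:mu}. Since $\ell^2\omega^2\le\delta^{-5}V_n$, the last estimate in \eqref{eq:comp} shows that the part of $\mu^*$ in $\{\overline W\le2\delta\}$ produces a negligible error.

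Order the indices $c=(i,j)$ of the functions $\phi_c=\phi_j^i$ lexicographically. There are at most $\Lambda^2$ of them. Given thresholds $t_c\in(0,1]$, define for each $c$ born by time $k$
\[
\psi_k^c:=\min\Big\{1,\ \frac{(\overline W_k-\delta)_+}\delta,\ \frac{(\phi_c-t_c)_+}\zeta,\ \min_{c'}\frac{(t_{c'}-\phi_{c'})_+}\zeta\Big\},
\]
where $c'$ runs over the indices $c'<c$ born by time $k$. Put $\psi_k^c:=0$ before the birth of $c$. We add a last index $c=\infty$, which forms a round of its own, is born at time $1$, and has the third entry omitted. Then $\psi_k^c\in H_k(U_k)$ and $|\nabla\psi_k^c|\le\omega$.

Put $U_k^c:=\bigcup_{l\le k}\{\psi_l^c>0\}$. Within one round the order agrees with the order of birth, so the sets $U_M^c$ of that round are pairwise disjoint. By \eqref{eq:zone} and Lemma~\ref{lem:cover}(ii), $|U_M^c|\le|U_M|/Q$ for $c\ne\infty$. The same holds for $c=\infty$, because $U_M^\infty\subset A_{i_0+1}$.

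We choose $t_c=1-\mathsf e_c/(4\log\Lambda)$, with independent standard exponential variables $\mathsf e_c$. Fix $k$ and $x$ with $\overline W_k(x)>2\delta$, and consider the first $c$ born by time $k$ with $t_c<\phi_c(x)+\zeta$. If there is none, then $\psi_k^\infty(x)=1$. Otherwise, as the exponential law is memoryless, $t_c\le\phi_c(x)-\zeta$ with conditional probability at least $e^{-1/5}$, and then $\psi_k^c(x)=1$. All thresholds are positive with probability at least $1-\Lambda^{-2}$. Conditionally on this event, some $\psi_k^c(x)$ thus equals $1$ with probability at least $\frac12$.

Hence there are $\lceil\ell\rceil$ choices of positive thresholds such that the sets $N_k$ of points in $\{\overline W_k>2\delta\}$ at which no $\psi_k^c$ equals $1$, for any of the choices, satisfy
\[
\sum_k\int_{N_k}\widehat V\le2^{-\ell}M\int\widehat V .
\]
By \eqref{eq:comp}, the part of $\mu^*$ in $N_k$ produces a negligible error. From now on, the index $c$ also records the choice of thresholds. We partition $\{\overline W_k>2\delta\}\setminus N_k$ into measurable sets $S_k^c\subset\{\psi_k^c=1\}$.

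\emph{Step 6: The families.} Let $\tilde z^c:=R^{V^*}(\mu^*\one_{S^c})$, and let $z^c$ solve the same equation in $H_k(U_k^c)$. Both are bounded by $3a$. Lemma~\ref{lem:Ag}, with $\chi=\min\{1,2-2\psi^c\}$ and $\Theta=\ell/8$, shows that $E_{V^*}\big((1-2\psi^c)_+\tilde z^c\big)$ is a negligible multiple of $\mm$. Now $z^c$ is the $E_{V^*}$-projection of $\tilde z^c$ onto $H_k(U_k^c)$, and this space contains $\min\{1,2\psi^c\}\tilde z^c$. So $\tilde z^c-z^c$ is a negligible error as well.

Finally, $L_kz^c=\mu^*\one_{S^c}-V^*z^c$ in $U_k^c$. This is bounded by $Ca\widehat V\one_{U_M^c}$, and by \eqref{eq:comp} its $L^1$-norm is at most $2\|\mu^*\one_{S^c}\|_1$. Thus each $z^c$ is a packet. The packets with the same $n$, the same choice of thresholds, and the same round form a family. There are $\lesssim1$ such families, with total mass $\lesssim a^2\int\widehat V\lesssim\delta^{-4}\mm$ and total flux $\lesssim\delta^{-5}\bb$. This is (V), and the proof is complete.
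\end{proof}

\end{document}
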